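\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\mathfrak{D}}

\begin{document}

\title[Commutator estimates in $W^*$-factors: a short proof]{A short proof of the commutator estimates in $W^*$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a self-adjoint measurable operator affiliated with a $W^*$-factor $\M$. Ber and Sukochev proved that, for a suitable $\lambda_0\in\mathbb{R}$ and every $\varepsilon>0$, some self-adjoint unitary $u\in\M$ satisfies $|[a,u]|\geq(1-\varepsilon)|a-\lambda_0\one|$. We give a short proof of their theorem, including its exact form and its sharpness. The spectrum of $a-\lambda_0\one$ is rounded to a geometric progression, and the eigenprojections of the rounded operator are paired by a greedy rule. One argument covers all infinite factors.
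\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a $W^*$-factor and let $I$ be a two-sided ideal of $\M$, not necessarily closed. \textit{Is every derivation from $\M$ into $I$ implemented by an element of $I$?} Ber and Sukochev \cite{BS1} obtained a positive answer from a lower estimate for commutators in the algebra $S(\M)$ of measurable operators. The purpose of this note is to simplify the proof of that estimate.

The estimate was carried over to general $W^*$-algebras in \cite{BS2}. Its two-term form \eqref{estimate} is due to Ber, Huang and Sukochev (\cite[Theorem B.1]{BHS}, cited here after \cite{BBS}). A version for normal operators, in which $|[a,u]|$ is conjugated by a further unitary, is proved in \cite{BBS}.

In \cite{BS1} the unitary $u$ is assembled from projections commuting with $a$, and most of the work goes into producing them. It takes an existence result for reducing subprojections of prescribed size, proved separately for finite and infinite projections \cite[Lemma 4]{BS1}, and then an inductive construction in three cases \cite[Lemma 5]{BS1}. We drop the requirement that the projections commute with $a$. We replace $a$ by a step function $b$ of $a$ with small \emph{relative} error. Every subprojection of an eigenprojection of $b$ commutes with $b$, so no existence result is needed, and a single greedy rule does the pairing (Lemma \ref{match}). Monotonicity of the square root then takes us back from $b$ to $a$ (Lemma \ref{round}).

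Several ingredients have earlier sources. The idea of pairing large spectral values with much smaller ones belongs to \cite{BS1}; the model case of mutually equivalent eigenprojections is displayed in \cite[Section 4]{BS2}. Lemma \ref{exact} is a variant of \cite[Lemma 6]{BS1} (see also \cite[Proposition 5.6]{BdPS}). The use of a median in finite factors, the example showing sharpness and the last step of its analysis also come from \cite{BS1}. Step approximations with small relative error are used in \cite[Section 4]{HPSX} to estimate singular values of generalized commutators. Our greedy rule is modelled on the north-west corner rule for the transportation problem. None of the results of these papers is assumed below.

We call a self-adjoint unitary a \emph{symmetry}. The following statement contains all of \cite[Theorem 1]{BS1}.

\begin{theorem}\label{main}
Suppose that $\M$ is a $W^*$-factor and that $a\in S(\M)$ is self-adjoint.
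\begin{enumerate}[label={(\roman*).}]
\item If $\M$ is finite, or purely infinite and $\sigma$-finite, then there are $\lambda_0\in\mathbb{R}$ and a symmetry $u\in\M$ with
\begin{equation}\label{identity}
|[a,u]|=|a-\lambda_0\one|+u|a-\lambda_0\one|u.
\end{equation}
\item In general, there is $\lambda_0\in\mathbb{R}$ such that for each $\varepsilon>0$ some symmetry $u\in\M$ satisfies $|[a,u]|\geq(1-\varepsilon)|a-\lambda_0\one|$ and, moreover,
\begin{equation}\label{estimate}
|[a,u]|\geq(1-\varepsilon)\bigl(|a-\lambda_0\one|+u|a-\lambda_0\one|u\bigr).
\end{equation}
\end{enumerate}
One cannot take $\varepsilon=0$ in (ii): every infinite semi-finite $\sigma$-finite factor $\M$ contains an element $a\geq0$ such that $|[a,u]|\geq|a-\lambda\one|$ holds for no $\lambda\in\mathbb{C}$ and no unitary $u\in\M$.
\end{theorem}

\section{Preliminaries}

We use the comparison theory of projections as presented in \cite[Chapter 6]{KR}, and the basic facts on measurable operators from \cite{Se}.

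Throughout, $\M$ is a factor acting on a Hilbert space $H$. The domain of an operator $x$ is $\dom(x)$. For self-adjoint $x$, we write $e^x$ for its spectral measure and $s(x)=e^x(\mathbb{R}\setminus\{0\})$ for its support. A closed densely defined operator $x$ affiliated with $\M$ is \emph{measurable} if $e^{|x|}(c,\infty)$ is finite for some $c>0$. Such operators form a $*$-algebra $S(\M)$, in which sums and products are the closures of the usual ones. In particular, $\dom(x)\cap\dom(y)$ is a core for $x-y$. For a unitary $u\in\M$ we have $[a,u]=au-ua=u(u^*au-a)$, and therefore
$$|[a,u]|=|a-u^*au|.$$

The symbols $\sim$ and $\preceq$ denote Murray--von Neumann equivalence and subequivalence. Any two projections of $\M$ are comparable. If $p_1,q_1,p_2,q_2,\dots$ is a finite or infinite list of pairwise orthogonal projections, with $p_k=v_k^*v_k$ and $q_k=v_kv_k^*$ for some $v_k\in\M$, then
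$$u=\sum_k(v_k+v_k^*)+\Bigl(\one-\sum_k(p_k+q_k)\Bigr)$$
is a symmetry and $up_ku=q_k$ for all $k$. We say that $u$ \emph{exchanges} $p_k$ and $q_k$.

When $\M$ is infinite, we call a projection \emph{large} if it is equivalent to $\one$, and \emph{small} otherwise. Finite projections are small, and so is every projection subequivalent to a small one. \emph{The sum of two orthogonal small projections $p,q$ is small.} Indeed, let $q\preceq p$. If $p$ is finite, so is $p+q$. If $p$ is infinite, it is the sum of two projections equivalent to $p$ by the halving lemma, and so $p+q\preceq p$. In particular, the complement of a small projection is large.

Finally, we recall the monotonicity of the square root \cite{He,Ka}: if $A,B$ are positive self-adjoint operators, $\dom(A)\subseteq\dom(B)$ and $\|B\xi\|\leq\|A\xi\|$ on $\dom(A)$, then $\langle B\xi,\xi\rangle\leq\langle A\xi,\xi\rangle$ on $\dom(A)$. Consequently, if $x,h\in S(\M)$, $h\geq0$, and $D\subseteq\dom(h)$ is a core for $x$, then
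\begin{equation}\label{heinz}
\|h\xi\|\leq\|x\xi\|\ \text{ for all }\xi\in D\quad\Longrightarrow\quad h\leq|x|.
\end{equation}
Indeed, since $h$ is closed, the hypothesis extends from $D$ to $\dom(x)=\dom(|x|)$.

\section{Proof of Theorem \ref{main}}

We need three lemmas. The first gives the identity \eqref{identity}, and the other two give the estimate \eqref{estimate}.

\begin{lemma}\label{exact}
Let $a=a^*\in S(\M)$ and $\lambda_0\in\mathbb{R}$, and put $e_+=e^a(\lambda_0,\infty)$, $e_-=e^a(-\infty,\lambda_0)$. Every symmetry $u\in\M$ with $e_+ue_+=e_-ue_-=0$ satisfies \eqref{identity}.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the positive and negative parts of $a-\lambda_0\one$. Then $xy=yx=xux=yuy=0$, so the positive operators $X=x+uyu$ and $Y=y+uxu$ satisfy $XY=YX=0$. Hence
$$|a-uau|=|X-Y|=X+Y=(x+y)+u(x+y)u,$$
which is \eqref{identity}.
\end{proof}

\begin{lemma}\label{match}
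Let $\M$ be infinite and let $e_1,e_2,\dots$ be pairwise orthogonal small projections whose sum $s$ is large. For each $i$, let $F_i\subset\mathbb{N}$ be a finite set containing $i$. Then there are pairwise orthogonal projections $p_1,q_1,p_2,q_2,\dots$ in $\M$ with sum $s$, and indices $i_k,j_k$, such that
$$p_k\sim q_k,\qquad p_k\leq e_{i_k},\qquad q_k\leq e_{j_k},\qquad j_k\notin F_{i_k}\qquad(k\geq1).$$
\end{lemma}

\begin{proof}
Since finite sums of the $e_j$ are small,
\begin{equation}\label{tail}
\sum_{j\notin F}e_j\ \text{ is large for every finite set }F\subset\mathbb{N}.
\end{equation}
We keep track of remainders $r_j\leq e_j$, starting from $r_j=e_j$. At step $k$, let $i_k$ be the least index with nonzero remainder, and let $j_k$ be the least index outside $F_{i_k}$ with nonzero remainder. Both exist by \eqref{tail}, because only finitely many remainders have been changed so far. By comparability there are equivalent projections $p_k\leq r_{i_k}$ and $q_k\leq r_{j_k}$ such that $p_k=r_{i_k}$ or $q_k=r_{j_k}$. Subtract $p_k$ from $r_{i_k}$ and $q_k$ from $r_{j_k}$, and go on to the next step.

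It suffices to show that each remainder eventually becomes zero. If not, let $i$ be the least index for which this fails. Then $i_k=i$ for all $k$ from some $K$ onwards. As $r_i$ survives, each of these steps takes as $q_k$ the whole of the first nonzero remainder with index outside $F_i$. These remainders are thus used up one after another. With $F=F_i\cup\{i_k,j_k:\ k<K\}$ we obtain
$$\sum_{j\notin F}e_j\leq\sum_{k\geq K}q_k\sim\sum_{k\geq K}p_k\leq e_i.$$
Since $e_i$ is small, this contradicts \eqref{tail}.
\end{proof}

\begin{lemma}\label{round}
Let $\M$ be infinite and let $a=a^*\in S(\M)$. Suppose that $s(a)$ is large and that $e^{|a|}(t,\infty)$ is small for every $t>0$. Then for each $\varepsilon\in(0,1)$ there is a symmetry $u\in\M$ with
$$|[a,u]|\geq(1-\varepsilon)(|a|+u|a|u).$$
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/3$ and list the numbers $\pm(1-\eta)^n$, $n\in\mathbb{Z}$, in any order as $t_1,t_2,\dots$. The intervals $\Delta_i=\{ct_i:\ 1-\eta<c\leq1\}$ partition $\mathbb{R}\setminus\{0\}$, so the projections $e_i=e^a(\Delta_i)$ have sum $s(a)$. Each is small, since $\Delta_i$ is bounded away from $0$. Let $b=\sum_it_ie_i$. By functional calculus, $b\in S(\M)$, $\dom(b)=\dom(a)$, $|a|\leq|b|$, and
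\begin{equation}\label{error}
\|(a-b)\xi\|\leq\eta\|b\xi\|,\qquad\xi\in\dom(a).
\end{equation}

The set
$$F_i=\bigl\{j:\ |t_i-t_j|<(1-\eta)(|t_i|+|t_j|)\bigr\}$$
contains $i$. It is finite, because $|t_i-t|/(|t_i|+|t|)\to1$ both as $t\to0$ and as $|t|\to\infty$. Apply Lemma \ref{match}, let $u$ exchange $p_k$ and $q_k$ for all $k$, and write $\alpha_k=t_{i_k}$, $\beta_k=t_{j_k}$. Then $|\alpha_k-\beta_k|\geq(1-\eta)(|\alpha_k|+|\beta_k|)$, and
\begin{gather*}
b=\sum_k(\alpha_kp_k+\beta_kq_k),\qquad ubu=\sum_k(\beta_kp_k+\alpha_kq_k),\\
h:=|b|+u|b|u=\sum_k(|\alpha_k|+|\beta_k|)(p_k+q_k).
\end{gather*}

The space $\dom(h)=\dom(b)\cap\dom(ubu)=\dom(a)\cap\dom(uau)$ is a core for $a-uau$. For $\xi$ in this space, comparison of the coefficients in the three sums gives
$$\|(b-ubu)\xi\|\geq(1-\eta)\|h\xi\|,\qquad\|b\xi\|\leq\|h\xi\|,\qquad\|bu\xi\|\leq\|h\xi\|.$$
Using \eqref{error} for $\xi$ and for $u\xi$, we find
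\begin{align*}
\|(a-uau)\xi\|&\geq\|(b-ubu)\xi\|-\|(a-b)\xi\|-\|(a-b)u\xi\|\\
&\geq(1-3\eta)\|h\xi\|.
\end{align*}
Now \eqref{heinz} yields $|a-uau|\geq(1-\varepsilon)h\geq(1-\varepsilon)(|a|+u|a|u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In (ii) we may assume $\varepsilon<1$. It is then enough to prove \eqref{estimate}, which holds in particular whenever \eqref{identity} does.

\smallskip
\emph{Finite factors.} Let $\tau$ be the tracial state of $\M$; recall that $p\preceq q$ if and only if $\tau(p)\leq\tau(q)$. Let $\lambda_0$ be a median of the probability measure $\tau\circ e^a$, so that $\tau(e_\pm)\leq1/2$ in the notation of Lemma \ref{exact}. Changing the signs of $a$ and $\lambda_0$ if necessary, we may assume that $e_-\sim p\leq e_+$ for some projection $p$. Then
$$\tau(e_+-p)=\tau(e_+)-\tau(e_-)\leq1-\tau(e_+)-\tau(e_-)=\tau(e^a\{\lambda_0\}),$$
so $e_+-p\sim q$ for some projection $q\leq e^a\{\lambda_0\}$. Thus $e_+\sim e_-+q$. A symmetry exchanging these two projections satisfies \eqref{identity} by Lemma \ref{exact}.

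\smallskip
\emph{Infinite factors.} If $e^a(-\infty,\lambda_0]$ and $e^a(\lambda_0,\infty)$ are both large for some $\lambda_0$, then a symmetry exchanging them satisfies \eqref{identity} by Lemma \ref{exact}. Assume that there is no such point, and put
$$\lambda_0=\sup\{\lambda\in\mathbb{R}:\ e^a(-\infty,\lambda]\text{ is small}\}.$$
This is a real number. Indeed, by measurability $e^a(-\infty,-c]$ and $e^a(c,\infty)$ are small for some $c>0$, and then $e^a(-\infty,c]$ is large. Replacing $a$ by $a-\lambda_0\one$, we may assume that $\lambda_0=0$.

Let $t>0$. Then $e^a(-\infty,-t]$ is small. Also $e^a(-\infty,t]$ is large, so $e^a(t,\infty)$ is small by our assumption. Hence
\begin{equation}\label{compact}
e^{|a|}(t,\infty)\ \text{ is small for every }t>0.
\end{equation}
If $s(a)$ is large, Lemma \ref{round} gives \eqref{estimate}. If $s(a)$ is small, it is equivalent to a subprojection of the large projection $\one-s(a)$. A symmetry exchanging $s(a)$ and this subprojection satisfies \eqref{identity} by Lemma \ref{exact}. This proves (ii).

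In a purely infinite $\sigma$-finite factor all nonzero projections are equivalent, so the only small projection is $0$. There \eqref{compact} forces $s(a)=0$, and only the cases giving \eqref{identity} can occur. This completes the proof of (i).

\smallskip
\emph{Sharpness.} Let $\M$ be infinite, semi-finite and $\sigma$-finite. Then $\one=\sum_{n\geq1}f_n$, where the projections $f_n$ are pairwise orthogonal and finite, hence small. The operator $a=\sum_nn^{-1}f_n\in\M$ is positive and injective. Suppose that $|d|\geq|a-\lambda\one|$, where $\lambda\in\mathbb{C}$ and $d=a-u^*au$ for some unitary $u\in\M$.

The projection $g_n=\sum_{k>n}f_k$ has small complement, so it is large. It follows that $g_n\wedge u^*g_nu\neq0$, since otherwise $g_n\preceq u^*(\one-g_n)u$. A unit vector $\xi$ in the range of $g_n\wedge u^*g_nu$ satisfies $\|a\xi\|\leq1/n$ and $\|au\xi\|\leq1/n$, whence
$$|\lambda|-\frac1n\leq\langle|a-\lambda\one|\xi,\xi\rangle\leq\langle|d|\xi,\xi\rangle\leq\|d\xi\|\leq\frac2n.$$
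As $n$ is arbitrary, $\lambda=0$ and $|d|\geq a$. For $e=e^d[0,\infty)$ we now have
$$eae-eu^*aue=e|d|e\geq eae.$$
Thus $a^{1/2}ue=0$, and $e=0$ by injectivity. Hence $u^*au-a=|d|\geq a$. This gives $\|a\|\geq2\|a\|$, which is impossible.
\end{proof}

\begin{remark}
The proof also identifies the factors in which $\varepsilon$ is needed. Let $\M$ be infinite. If $\one$ is the sum of a sequence of pairwise orthogonal small projections, the sharpness argument applies unchanged. If it is not, then no large projection is such a sum. In that case \eqref{compact} forces $s(a)$ to be small, and the conclusion of Theorem \ref{main}(i) holds for every self-adjoint $a\in S(\M)$.
\end{remark}

\section{An application of Theorem \ref{main} to derivations}

We close by recalling from \cite[Section 4]{BS1} how Theorem \ref{main} answers the opening question. Versions for normed ideals and symmetric operator spaces can be found there. A \emph{derivation} is a linear map $\delta$ obeying the rule $\delta(xy)=\delta(x)y+x\delta(y)$.

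\begin{corollary}[\cite{BS1}]
If $I$ is a two-sided ideal of a $W^*$-factor $\M$, then every derivation $\delta:\M\to I$ equals $[a,\cdot\,]$ for some $a\in I$.
\end{corollary}

\begin{proof}
Every derivation of $\M$ is inner \cite[Theorem 4.1.6]{Sak}, so $\delta=[d_1+id_2,\cdot\,]$ with self-adjoint $d_1,d_2\in\M$. By polar decomposition, the conditions $x\in I$, $x^*\in I$ and $|x|\in I$ are equivalent. In particular $[d_k,\M]\subseteq I$ for $k=1,2$. Moreover, $0\leq x\leq y\in I$ implies $x\in I$, since $x=zyz^*$ for some $z\in\M$. Theorem \ref{main}(ii) with $\varepsilon=1/2$ gives real numbers $\lambda_k$ and symmetries $u_k$ such that $|d_k-\lambda_k\one|\leq2|[d_k,u_k]|\in I$. Hence $a=(d_1-\lambda_1\one)+i(d_2-\lambda_2\one)$ lies in $I$ and implements $\delta$.
\end{proof}

\end{document}
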